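\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Diff}{\operatorname{Diff}^\infty(M)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\claim}[2]{\medskip\noindent{\it Claim #1. #2}\smallskip}

\begin{document}

\title[Obstructions to a full resonance spectrum]{Discontinuities and weak
hyperbolicity as obstructions to a full resonance spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive lower bound for the essential spectral radius of the
transfer operator which holds on every Banach space of distributions containing
the smooth functions. It applies to generic piecewise expanding maps in any
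dimension and to generic $C^\infty$ diffeomorphisms in the bifurcation locus.
As a consequence, a transitive diffeomorphism is Anosov if and only if the
essential spectral radius can be made arbitrarily small for all smooth
diffeomorphisms $C^1$-close to it.
\end{abstract}

\subjclass[2020]{37C30, 37C20, 37D20, 37A25}
\keywords{transfer operator, essential spectrum, resonances, piecewise
expanding map, Anosov diffeomorphism, generic properties}

\maketitle

\section{Introduction}

The correlations of a chaotic map can be read from the spectrum of its transfer
operator, once a suitable Banach space has been found. Isolated eigenvalues,
the Ruelle resonances, contribute explicit exponential terms, and the essential
spectral radius sets the size of the error. For smooth expanding maps this
radius can be made arbitrarily small by passing to spaces of smoother functions
(see Ruelle \cite{Ru}, Collet and Isola \cite{CI}, Gundlach and Latushkin
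\cite{GuL}). The same holds for smooth Anosov diffeomorphisms, on the
anisotropic spaces which go back to Blank, Keller and Liverani \cite{BKL} and
were developed by Gou\"ezel and Liverani \cite{GL} and by Baladi and Tsujii
\cite{BT}. Such maps are said to have a full resonance spectrum.

These theorems rest on two hypotheses, smoothness and uniform hyperbolicity.
Without them the known constructions stop at a positive essential spectral
radius, except for maps with special structure. One would like to know whether
this is caused by the map or only by the construction.

For smoothness there are several partial answers. Butterley, Canestrari and
Jain \cite{BCJ} proved that an interval map which is not Markov has a large
essential spectrum on spaces embedded in $L^\infty$. Butterley, Canestrari and
Castorrini \cite{BCC} obtained a bound on surfaces, under geometric conditions
on the discontinuity, for spaces embedded in $L^\infty$ or $BV$. They asked
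whether every non-Markov piecewise expanding map of a surface obeys such a
bound, and what happens in higher dimension \cite[Questions 1 and 4]{BCC}.
Butterley and Smania \cite{BS}, whose paper is our starting point, allowed
unbounded observables. They treated spaces of integrable functions on the
interval which contain the characteristic functions of intervals, with suitable
control of their norms. Each of these results restricts both the dimension and
the space. In dimension one there are also related results on natural boundaries
(see Flatto, Lagarias and Poonen \cite{FLP} and Baladi, Marmi and Sauzin
\cite{BMS}).

For hyperbolicity we know of no general result. None can hold for every map.
Linear pseudo-Anosov maps have a full resonance spectrum (Faure, Gou\"ezel and
Lanneau \cite{FGL}). Also, by a lemma of Katznelson \cite{Ka}, correlations of
smooth observables decay faster than any exponential for all ergodic toral
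automorphisms, hyperbolic or not.

We show that such examples are exceptional. \emph{Generically, and in every
dimension, a discontinuity of an expanding map or a non-hyperbolic periodic
orbit of a smooth map produces essential spectrum which no choice of Banach
space can remove.}

Theorem~\ref{A} is the lower bound for piecewise expanding maps.
Theorem~\ref{B} shows that genericity cannot be replaced by the failure of the
Markov property, so Question~1 of \cite{BCC} has a negative answer as stated.
Theorems~\ref{C} and~\ref{D} give the lower bound for diffeomorphisms.
Theorem~\ref{E} deduces a spectral characterisation of Anosov diffeomorphisms.

The proofs never examine the Banach space. Suppose that the correlation series
extends meromorphically for many maps. Then, on an open set of maps, the $n$th
correlation is very close to a polynomial of weight less than $n$ in the
earlier ones. We perturb the map independently near $n$ points of one orbit,
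and average over the perturbations with complex weights of total mass zero.
This removes the polynomial, and all orbits except those which follow the
chosen one. The weights are chosen so that each averaged perturbation acts as
an operator of rank one on wave packets. What remains is an explicit product,
and it is too large. The use of cotangent orbits follows the point of view of
Faure, Roy and Sj\"ostrand \cite{FRS}, and the removal of the poles uses a
device from control theory \cite{Vi}.

Let $M$ be a compact connected Riemannian manifold without boundary, of
dimension $d\geq1$, and let $dx$ denote its volume. The transfer operator of a
nonsingular map $T\colon M\to M$ is defined by
$\int Lf\cdot g\,dx=\int f\cdot g\circ T\,dx$. For complex-valued
$f,g\in C^\infty(M)$ put
$$\Phi_n(T,f,g)=\int f\cdot g\circ T^n\,dx .$$
We call $\sum_{n\geq0}\Phi_n(T,f,g)z^n$ the \emph{correlation series}. Unless
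stated otherwise, spaces of maps and functions carry the $C^\infty$ topology.
A property is \emph{generic} if it holds on a residual set.

\subsection{Admissible spaces}

A Banach space $B$ is \emph{admissible} for $T$ if
\begin{itemize}
\item[-] $C^\infty(M)\subset B\subset\mathcal D'(M)$, and the second inclusion
is continuous;
\item[-] there is a bounded operator on $B$, again written $L$, whose iterates
agree on $C^\infty(M)$ with those of the transfer operator.
\end{itemize}
The map has a \emph{full resonance spectrum} if the infimum of $r_{ess}(L,B)$
over admissible spaces is zero. We say that $T$ is \emph{obstructed} if, for
generic $(f,g)$, the correlation series has no meromorphic extension to any
disc of radius greater than $\|DT\|_\infty^{d}$.

\begin{rem}
If $B$ is admissible then the correlation series equals
$\langle(1-zL)^{-1}f,g\rangle$, which is meromorphic for
$|z|<1/r_{ess}(L,B)$. So an obstructed map satisfies
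\begin{equation}\label{bound}
r_{ess}(L,B)\geq\|DT\|_\infty^{-d}\qquad\text{for every admissible space }B.
\end{equation}
\end{rem}

\section{Main results}

\subsection{Lower bound for maps with discontinuities}

Let $\Omega_1,\dots,\Omega_k$ be disjoint open subsets of $M$ and let $\Gamma$
be the complement of their union. Let $\mathcal E\subset C^\infty(M,M)^k$ be
the open set of tuples $(T_1,\dots,T_k)$ such that $|DT_i(x)v|>|v|$ for all
$x\in\overline\Omega_i$ and $v\neq0$. A tuple defines the piecewise expanding
map $T$ which equals $T_i$ on $\Omega_i$; its values on $\Gamma$ play no role.
We write $\|DT\|_\infty=\max_i\max_{\overline\Omega_i}\|DT_i\|$. A point of
$\Gamma$ is \emph{regular} if, near that point, $\Gamma$ is a smooth
hypersurface with $\Omega_1$ on one side and $\Omega_2$ on the other.

\begin{mainthm}\label{A}
Suppose that
\begin{itemize}
\item[-] $\Gamma$ is contained in a finite union of compact smooth
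hypersurfaces, possibly with boundary;
\item[-] $\Gamma$ has a regular point.
\end{itemize}
Then a generic $T\in\mathcal E$ is obstructed. In particular
$r_{ess}(L,B)\geq\|DT\|_\infty^{-d}$ for every admissible space $B$.
\end{mainthm}

\begin{rem}
In dimension one the essential spectral radius on $BV$ is at most $1/\inf|DT|$
(see Keller \cite{Ke}). So the bound is nearly attained when the slope is
nearly constant. We do not claim that it is optimal in higher dimension.
\end{rem}

The one-dimensional theorem of \cite{BCJ} covers every map which is not Markov.
Already on surfaces there is no such statement, even for the spaces considered
in \cite{BCC}.

\begin{mainthm}\label{B}
Let $c\in(0,1)$ be irrational, let $\tau=\frac12 1_{[0,c)}$, and define
$$T(x,y)=(2x,\,2y+\tau(x))$$
on $\mathbb T^2$. Then $T$ is piecewise affine and expanding, and it has no
finite Markov partition with boundary of finite length. Nevertheless, for every
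$\epsilon>0$ there is an admissible space $B$, continuously embedded in both
$L^\infty$ and $BV$, with $r_{ess}(L,B)<\epsilon$.
\end{mainthm}

\subsection{Lower bound for smooth maps}

The \emph{bifurcation locus} $\mathcal N\subset\Diff$ is the closure of the set
of diffeomorphisms which have a non-hyperbolic periodic orbit. Being closed, it
is a Baire space.

\begin{mainthm}\label{C}
A generic element of $\mathcal N$ is obstructed. In particular, every
diffeomorphism with a non-hyperbolic periodic orbit is a $C^\infty$ limit of
diffeomorphisms which satisfy \eqref{bound}.
\end{mainthm}

In the whole group of diffeomorphisms, small Lyapunov exponents are enough.

\begin{mainthm}\label{D}
For a generic $T\in\Diff$ at least one of the following holds.
\begin{itemize}
\item[I.] $T$ is obstructed, and so $r_{ess}(L,B)\geq\|DT\|_\infty^{-d}$ for
every admissible space $B$.
\item[II.] There are $\chi>0$ and a neighbourhood of $T$ such that, for all
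maps in this neighbourhood, no periodic orbit and no ergodic measure of
positive entropy has a Lyapunov exponent in $(-\chi,\chi)$.
\end{itemize}
\end{mainthm}

\begin{rem}
Case~II holds for Axiom~A diffeomorphisms without cycles. It fails throughout
the open sets of Newhouse \cite{Ne}, which lie in $\mathcal N$. It also fails
on a $C^1$-open and dense set of the robustly transitive diffeomorphisms which
are not Anosov, because these have non-hyperbolic ergodic measures of positive
entropy (Bochi, Bonatti and D\'iaz \cite{BBD}). In both classes the generic
smooth map is therefore obstructed.
\end{rem}

We do not prove that Case~II implies uniform hyperbolicity. That is a form of
the stability conjecture in the $C^\infty$ topology. With $C^1$ neighbourhoods,
however, we do obtain uniform hyperbolicity.

\begin{mainthm}\label{E}
Let $T\in\Diff$. Suppose that
\begin{itemize}
\item[-] every $C^\infty$ diffeomorphism in some $C^1$ neighbourhood of $T$ has
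a full resonance spectrum.
\end{itemize}
Then $T$ satisfies Axiom~A and has no cycles. If $T$ is transitive or preserves
a volume, then the hypothesis holds if and only if $T$ is Anosov.
\end{mainthm}

\section{Preliminaries}

\subsection{Meromorphic families}

Give the variable $c_j$ weight $j$. The \emph{weight} of a polynomial in
$c_1,c_2,\dots$ is the largest total weight of its monomials.

\begin{lemma}\label{poles}
Let $\mathcal Y$ be a completely metrizable space, let
$c_n\colon\mathcal Y\to\C$ be continuous for $n\geq1$, and let $R>0$. Suppose
that, for a non-meagre set of $y$, the series
$G_y(z)=\sum_{n\geq1}c_n(y)z^n$ extends meromorphically to a disc of radius
greater than $R$. Then there are a non-empty open set
$\mathcal O\subset\mathcal Y$, a constant $C$ and polynomials $\pi_n$ of weight
less than $n$ such that
$$|c_n(y)-\pi_n(c_1(y),\dots,c_{n-1}(y))|\leq CR^{-n}$$
for all $y\in\mathcal O$ and $n\geq1$.
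\end{lemma}

\begin{proof}
For $j\geq1$ let $E_j$ be the set of $y$ with the following property. There is
a polynomial $P$ with $P(0)=1$, with degree and coefficients bounded by $j$,
such that the $n$th coefficient of $PG_y$ has modulus at most $j(R+1/j)^{-n}$
for every $n$. These polynomials range over a compact set, so $E_j$ is closed.
The union of the $E_j$ is non-meagre, so some $E_j$ has non-empty interior.

Let $D=\{|z|<R+1/j\}$. For $y$ in the interior of $E_j$, the function $G_y$ has
at most $j$ poles in $D$, counted with multiplicity. Let $P_y$ be the
polynomial with exactly these zeros and with $P_y(0)=1$, and put $Q_y=P_yG_y$.
Choose an interior point $y_0$ where the number of poles is largest.

We show that $P_y\to P_{y_0}$ and $Q_y\to Q_{y_0}$ locally uniformly in $D$ as
$y\to y_0$. By the definition of $E_j$, every sequence $y\to y_0$ has a
subsequence along which $G_y\to G_{y_0}$ locally uniformly outside a finite
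subset of $D$. A pole of $G_{y_0}$ of order $p$ attracts at least $p$ poles of
$G_y$. Otherwise we could clear the nearby poles with a polynomial of degree
less than $p$, and the maximum principle would show that the limit has a pole
of order less than $p$. By the choice of $y_0$ there are no further poles. So
$P_y\to P_{y_0}$, and $Q_y\to Q_{y_0}$ by the maximum principle.

The function $Q_{y_0}$ does not vanish at the zeros of $P_{y_0}$, and
$P_{y_0}(0)\neq0$. By interpolation there is a polynomial $Y$ with $Y(0)=0$
such that $X=(1-YQ_{y_0})/P_{y_0}$ is holomorphic in $D$. Note that $X(0)=1$.
As $y\to y_0$ we have $XP_y+YQ_y\to1$ uniformly on $|z|\leq R$. Hence
$$H_y=\frac{G_y}{X+YG_y}=\frac{Q_y}{XP_y+YQ_y}$$
is holomorphic and uniformly bounded on $|z|\leq R$, for $y$ in a neighbourhood
$\mathcal O$ of $y_0$. Its $n$th coefficient is therefore $O(R^{-n})$. On the
other hand, as formal power series,
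$$H_y=G_y+\sum_{i\geq1}G_y\,(1-X-YG_y)^i .$$
Each term in the last sum contains a factor $1-X$ or $Y$, and both vanish at
$z=0$. So the coefficient of $z^n$ in that sum is a fixed polynomial of weight
less than $n$ in $c_1(y),\dots,c_{n-1}(y)$. Call it $-\pi_n$.
\end{proof}

\subsection{Averages of local diffeomorphisms}

Fix a smooth function $a\colon\R^d\to[0,1]$ which equals $1$ for $|z|\leq1$ and
vanishes for $|z|\geq3/2$. Fix a Schwartz function $b\geq0$, positive on the
closed unit ball, such that $\check b(s)=\int b(v)e^{is\cdot v}\,dv$ is
supported in $|s|\leq1$. Given $\omega\geq16$ and $\zeta\in\R^d$ with
$|\zeta|\geq\omega$, define
\begin{equation}\label{packets}
\rho=\frac{\omega^{1/4}}{|\zeta|},\qquad
\alpha(z)=e^{i\zeta\cdot z}a(z/\rho),\qquad
\beta(z)=e^{-i\zeta\cdot z}\rho^{-d}b(z/\rho).
\end{equation}
Note that $\rho\leq\omega^{-3/4}$.

\begin{lemma}\label{rankone}
There is a constant $K\geq\int b$, depending only on $a$ and $b$, with the
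following property. Fix integers $r,A\geq1$, and let $\omega$ be large
depending on $r$ and $A$. Let $|\zeta|\geq\omega$, let
$\omega^{-1/(16r)}\leq\ell\leq1$, and put $U=\{|z|<\ell\}$. Then there are a
continuous family of diffeomorphisms $\phi_p$ supported in $U$, indexed by a
compact ball, and a complex measure $\nu$ on this ball, such that
\begin{itemize}
\item[-] $\|\phi_p-\mathrm{id}\|_{C^r}\leq C_r\,\omega^{-1/16}$ for all $p$,
where $C_r$ depends only on $r$ and $a$;
\item[-] $\nu$ has total mass zero and total variation at most $K$;
\item[-] for every bounded Borel function $h$ on $U$ and every $z\in U$,
$$\Big|\int h(\phi_p(z))\,d\nu(p)-\alpha(z)\int_U\beta h\,\Big|
\leq\omega^{-A}\sup|h| .$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $a(z)=\int\hat a(t)e^{it\cdot z}\,dt$. Put $u=\zeta/|\zeta|^2$ and
$q(s)=1+s\cdot u/\rho$. For $|s|\leq1$ we have
$|q(s)-1|\leq\omega^{-1/4}\leq1/2$. Define $W$ on $\R^d\times\R^d$ by
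$$\int W(\theta,\eta)e^{is\cdot\theta}\,d\theta
=\check b(s)\,q(s)^d\,\hat a\big(s+q(s)\eta\big).$$
The right side is a Schwartz function of $(s,\eta)$ with seminorms bounded
independently of $\omega$ and $\zeta$. So the same is true of $W$. For
$p=(\theta,\eta)$ set
$$\Delta_p(z)=\rho\theta+\rho^{-1}(\eta\cdot z)\,u,\qquad
d\nu_0(p)=e^{-i\rho\zeta\cdot\theta}\,W(\theta,\eta)\,d\theta\,d\eta .$$
If $\xi=\zeta+s/\rho$ then $\xi\cdot u=q(s)$, and therefore
\begin{align*}
\int e^{i\xi\cdot(z+\Delta_p(z))}\,d\nu_0(p)
&=e^{i\xi\cdot z}\,\check b(s)\int q(s)^d\,\hat a\big(s+q(s)\eta\big)\,
e^{iq(s)\eta\cdot z/\rho}\,d\eta\\
&=\alpha(z)\,\check b(s)=\alpha(z)\int\beta(v)e^{i\xi\cdot v}\,dv .
\end{align*}
Thus the image of $\nu_0$ under $p\mapsto z+\Delta_p(z)$ is exactly the measure
$\alpha(z)\beta(v)\,dv$. For $\xi=0$ we have $|s|=\omega^{1/4}>1$, so $\nu_0$
has total mass zero.

Let $\phi_p(z)=z+a(2z/\ell)\Delta_p(z)$ and extend $h$ by zero. Then
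$$\int h(\phi_p(z))\,d\nu_0(p)=\alpha(z)\int_U\beta h\qquad\text{for all }z.$$
Indeed, if $|z|\leq\ell/2$ then the cutoff equals $1$. If $|z|>\ell/2$ then
$\alpha(z)=0$, since $\omega$ is large. In that case the image of $\nu_0$ under
$p\mapsto\Delta_p(z)$ is the zero measure, and both sides vanish.

Finally restrict $\nu_0$ to the ball $|p|\leq\omega^{1/8}$, and obtain $\nu$ by
adding the multiple of the point mass at $p=0$ which makes the total mass zero.
Since $W$ is uniformly Schwartz, $\nu$ has bounded total variation, and that of
$\nu-\nu_0$ is at most $\omega^{-A}$ for large $\omega$. For
$|p|\leq\omega^{1/8}$ the affine map $\Delta_p$ and its derivative are
$O(\omega^{-1/8})$ on $U$. Hence
$\|\phi_p-\mathrm{id}\|_{C^r}\leq C_r\ell^{-r}\omega^{-1/8}
\leq C_r\omega^{-1/16}$, and $\phi_p$ is a diffeomorphism supported in $U$.
\end{proof}

\subsection{Sparse orbits}

A sequence $(x_j)_{j\geq1}$ is \emph{sparse} if, for every $\delta>0$ and all
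large $N$, the points $x_1,\dots,x_N$ are at distance at least $e^{-\delta N}$
from each other. An orbit of a Lipschitz map is sparse if and only if one of
its tails is sparse.

\begin{lemma}\label{sparse}
Let $T$ be a Lipschitz map of a compact set $X\subset M$ to itself, and let
$\mu$ be an ergodic measure with entropy $h>0$. Then $\mu$-almost every orbit
is sparse.
\end{lemma}

\begin{proof}
Let $R_w(y,\epsilon)$ be the least $p\geq1$ such that
$d(T^ty,T^{t+p}y)<\epsilon$ for all $0\leq t<w$. We use the metric form of the
Ornstein--Weiss theorem (see Varandas \cite[Theorem A]{Va}): for almost every
$y$,
$$\lim_{\epsilon\to0}\liminf_{w\to\infty}\frac1w\log R_w(y,\epsilon)=h .$$
So there are $\epsilon>0$, $w_0$ and a set $G$ of positive measure on which
$R_w(y,\epsilon)\geq e^{hw/2}$ for all $w\geq w_0$. Almost every $x$ visits $G$
with a positive limiting frequency. Fix such an $x$ and $\delta>0$. Let
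$\Lambda>1$ be a Lipschitz constant and put
$w=\lfloor\delta N/(4\log\Lambda)\rfloor$. For large $N$, every time interval
$[i,i+w]$ with $i\leq N$ contains a visit to $G$.

Suppose that $d(T^ix,T^jx)<e^{-\delta N}$ with $i<j\leq N$. Then the orbits of
these two points stay within $e^{-\delta N/2}<\epsilon$ of each other for $2w$
steps. At the visit $y\in G$ just found we get
$e^{hw/2}\leq R_w(y,\epsilon)\leq N$, which is false for large $N$.
\end{proof}

\section{Proof of the main results}

Let $T$ be a diffeomorphism or an element of $\mathcal E$. A \emph{segment} of
length $N$ consists of points $x_1,\dots,x_N$ and nonzero covectors
$\xi_j\in T^*_{x_j}M$ with
$$x_{j+1}=T(x_j),\qquad\xi_j=DT(x_j)^*\xi_{j+1}.$$
Let $Z\subset M$ be closed and let $\delta>0$. We say that $T$ is
\emph{$\delta$-slow away from $Z$} if, for all large $N$, it has a segment of
length $N$ whose points are at distance at least $e^{-\delta N}$ from each
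other and from $Z$, and which satisfies the relevant condition below.
\begin{itemize}
\item[(a)] If $T$ is a diffeomorphism:
$\max_j|\xi_j|\leq e^{\delta N}\min_j|\xi_j|$.
\item[(b)] If $T\in\mathcal E$: there is a regular point $x_0\in\Gamma$,
independent of $N$, such that $x_1=T_1(x_0)\neq T_2(x_0)$, and $DT_1(x_0)^*\xi_1$
is conormal to $\Gamma$.
\end{itemize}
All the lower bounds come from the following statement.

\begin{prop}\label{main}
Let $\mathcal X$ be an open subset of $\Diff$, of $\mathcal N$, or of
$\mathcal E$, where in the last case $\Gamma$ has volume zero. Suppose that for
every $\delta>0$ a dense set of maps in $\mathcal X$ are $\delta$-slow away
from $Z$. Here $Z$ is, in the three respective cases, the empty set, some
non-hyperbolic periodic orbit of the map, or $\Gamma$. Then a generic
$T\in\mathcal X$ is obstructed.
\end{prop}

\begin{proof}
The functions $\Phi_n$ are continuous in $(T,f,g)$. In the piecewise case this
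follows from dominated convergence, because almost every orbit avoids $\Gamma$.
Fix rationals $\Lambda>1$ and $R>\Lambda^d$, and let $\mathcal Y$ be the space
of triples $(T,f,g)$ with $T\in\mathcal X$ and $\|DT\|_\infty<\Lambda$. We show
that the triples whose correlation series extends meromorphically to a disc of
radius greater than $R$ form a meagre subset of $\mathcal Y$. The proposition
then follows by taking the union over $\Lambda$ and $R$ and applying the
Kuratowski--Ulam theorem. Suppose that this set is not meagre.

\medskip\noindent{\it Choice of constants.}
Let $K$ be as in Lemma~\ref{rankone} and put
$\kappa=\frac12\operatorname{vol}\{|v|\leq1\}\cdot\min_{|v|\leq1}b(v)$. Fix an
integer $m\geq1$ such that
\begin{equation}\label{choice}
(R/\Lambda^d)^m>eK/\kappa .
\end{equation}
Set $c_n=\Phi_{1+m(n-1)}$. Averaging over the $m$th roots of unity shows that
$\sum_{n\geq1}c_nz^n$ extends to a disc of radius greater than $R^m$ on a
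non-meagre set. By Lemma~\ref{poles},
\begin{equation}\label{near}
|c_n-\pi_n(c_1,\dots,c_{n-1})|\leq CR^{-mn}
\end{equation}
on a non-empty open set. We may assume that this set is a product
$\mathcal V\times\mathcal F\times\mathcal G$, and that all three factors are
relatively open in the $C^r$ topology for some $r\geq1$. Put
$$\sigma=\frac1{4r+2d+1},\qquad\delta=\frac{\sigma}{64rm},$$
and choose $T\in\mathcal V$ which is $\delta$-slow away from $Z$. From now on
$n$ is large, and $C,c>0$ denote constants independent of $n$.

Let $N=mn+1$, $\omega=e^{\sigma n}$ and $\ell=e^{-2\delta N}$, so that
$\ell\geq\omega^{-1/(16r)}$. Take a segment of length $N$ as in the definition
and rescale its covectors so that $\min_j|\xi_j|=\omega$. For $1\leq j\leq n$
put
$$y_j=x_{1+m(j-1)},\qquad\zeta_j=\xi_{1+m(j-1)},\qquad U_j=B(y_j,\ell).$$
In case (a) we have $|\zeta_j|\leq\omega^2$ for all $j$. In case (b) the norms
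$|\xi_j|$ decrease, so $|\zeta_n|\leq\Lambda^m\omega\leq\omega^2$. The balls
$U_j$ are pairwise disjoint and do not meet $Z$. Since
$(\Lambda^m+1)\ell<e^{-\delta N}$, for $1\leq t\leq m$ the map $T^t$ is smooth
on $U_i$, and
\begin{equation}\label{forced}
T^t(U_i)\cap U_j\neq\emptyset\quad\Longrightarrow\quad t=m\text{ and }j=i+1 .
\end{equation}

Use normal coordinates centred at $y_j$ on $U_j$, and define
$\rho_j,\alpha_j,\beta_j$ by \eqref{packets} with $\zeta=\zeta_j$. Let
$\phi_{j,p_j}$ and $\nu_j$ be given by Lemma~\ref{rankone}, with $A$ a large
constant chosen at the end. For $p=(p_1,\dots,p_n)$ let $\phi_p$ be the
diffeomorphism of $M$ which equals $\phi_{j,p_j}$ on $U_j$ and is the identity
elsewhere. It is $C^r$-close to the identity and supported away from $Z$, so
$$T_p=\phi_p\circ T\in\mathcal V .$$
Let $\nu=\nu_1\times\dots\times\nu_n$. Write $F=T^m$ and $T^*h=h\circ T$, and
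define operators on bounded Borel functions by
$$D_jh=h\circ\phi_{j,p_j}-h,\qquad
\bar D_jh=\int D_jh\,d\nu_j=\int h\circ\phi_{j,p_j}\,d\nu_j .$$
Finally let
$$S(f,g)=\int c_n(T_p,f,g)\,d\nu(p).$$

\claim{A}{The integral of $\pi_n(c_1,\dots,c_{n-1})(T_p,f,g)$ against $\nu$
vanishes, and
$$S(f,g)=\int f\cdot T^*\bar D_1F^*\bar D_2\cdots F^*\bar D_ng\,dx .$$}

The balls $U_j$ are disjoint, so $T_p^*=T^*(1+\sum_jD_j)$. Expand a power of
this operator into words. The function $D_jh$ is supported in $U_j$ and depends
only on the restriction of $h$ to $U_j$. By \eqref{forced}, the product
$D_i(T^*)^tD_j$ with $1\leq t\leq m$ vanishes unless $t=m$ and $j=i+1$. So a
nonzero word in $(T_p^*)^{1+m(l-1)}$ contains at most $l$ of the letters $D_j$.
Consequently $c_l(T_p,f,g)$ is a finite sum of bounded functions, each of which
depends on at most $l$ of the variables $p_1,\dots,p_n$.

Each $\nu_j$ has total mass zero, so $\nu$ annihilates any function which omits
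one of the variables. Since $\pi_n$ has weight less than $n$, the first
assertion follows. In $c_n$ only the words containing every $D_j$ survive. Such
a word has exactly $n$ of these letters. The first one comes right after the
first $T^*$, and consecutive ones are separated by exactly $m$ factors $T^*$.
Their indices increase by one at each step. The only such word is
$T^*D_1F^*D_2\cdots F^*D_n$.

\claim{B}{For all $f,g\in C^\infty(M)$,
$$|S(f,g)|\leq CK^nR^{-mn}\|f\|_{C^r}\|g\|_{C^r}.$$}

For $(f,g)\in\mathcal F\times\mathcal G$, integrate \eqref{near} against $\nu$
and use Claim~A. This gives $|S(f,g)|\leq CK^nR^{-mn}$. The form $S$ is
bilinear, and $\mathcal F$ and $\mathcal G$ contain $C^r$ balls of fixed
radius. The claim follows.

\claim{C}{For $1\leq j<n$ the number
$I_j=\int_{U_j}\beta_j(z)\,\alpha_{j+1}(Fz)\,dz$ satisfies
$$|I_j|\geq\kappa\Big(\frac{\rho_{j+1}}{\Lambda^m\rho_j}\Big)^d .$$}

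In the chosen coordinates $F(0)=0$ and $\zeta_j=DF(0)^*\zeta_{j+1}$. Hence
$$\rho_{j+1}/\rho_j=|\zeta_j|/|\zeta_{j+1}|\leq\Lambda^m,\qquad
|\zeta_{j+1}|\leq C|\zeta_j| .$$
The map $F$ is uniformly bi-Lipschitz on $U_j$, so the integrand is supported
in $|z|\leq C\rho_j$. There its phase satisfies
$$|\zeta_{j+1}\cdot F(z)-\zeta_j\cdot z|\leq C|\zeta_j|\rho_j^2
\leq C\omega^{-1/2}.$$
The amplitude is nonnegative, so
$$\operatorname{Re}I_j\geq\frac12\int_{U_j}\rho_j^{-d}\,b(z/\rho_j)\,
a\big(F(z)/\rho_{j+1}\big)\,dz .$$
On the ball $|z|\leq\Lambda^{-m}\rho_{j+1}$ we have $a(F(z)/\rho_{j+1})=1$ and
$|z|\leq\rho_j$. Restricting the integral to this ball proves the claim.

\claim{D}{There is $f\in C^\infty(M)$ with $|f|\leq1$ and
$\|f\|_{C^r}\leq C\omega^{2r}$ such that
$$\Big|\int f\cdot\alpha_1\circ T\,dx\Big|\geq c\,\rho_1^d\,\omega^{-1}.$$}

In case (a) take $f=\overline{\alpha_1\circ T}$. The integral is at least
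$c\rho_1^d$, and the $C^r$ bound holds because $|\zeta_1|\leq\omega^2$.

In case (b) let $f\colon M\to[0,1]$ be a fixed bump function with $f(x_0)=1$.
Take its support so small that $T_1$ is injective on it and its image under
$T_2$ stays away from $x_1$. Then only the side $\Omega_1$ contributes. Choose
the coordinates $z=(z',z_d)$ at $y_1=x_1$ so that
$\zeta_1\cdot z=|\zeta_1|z_d$. The image of $\Gamma$ near $x_0$ under $T_1$ is
a graph $z_d=\gamma(z')$ with $\gamma(z')=O(|z'|^2)$. After changing variables,
the integral is
$$\int\psi(z)\,a(z/\rho_1)\,e^{i|\zeta_1|z_d}\,dz$$
over one side of this graph, where $\psi$ is a fixed smooth function with
$\psi(0)>0$. Two integrations by parts in $z_d$ turn it into
$$\frac{\pm i}{|\zeta_1|}\int_{z_d=\gamma(z')}\psi(z)\,a(z/\rho_1)\,
e^{i|\zeta_1|\gamma(z')}\,dz'+O\big(\rho_1^{d-2}|\zeta_1|^{-2}\big).$$
On the support, the remaining phase is $O(|\zeta_1|\rho_1^2)=O(\omega^{-1/2})$.
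So the first term has modulus at least $c\rho_1^d\omega^{-1/4}$, while the error
is $O(\rho_1^d\omega^{-1/2})$. This proves the claim.

\medskip
Take $f$ from Claim~D and $g=\alpha_n$. Then $|g|\leq1$,
$\|g\|_{C^r}\leq C\omega^{2r}$ and $\int_{U_n}\beta_ng=\int ab>0$. By
Lemma~\ref{rankone}, the operator $\bar D_j$ differs from the rank-one operator
$h\mapsto\alpha_j\int_{U_j}\beta_jh$ by at most $\omega^{-A}$ in the supremum
norm, and both have norm at most $K$. So Claim~A gives
$$S(f,g)=\Big(\int f\cdot\alpha_1\circ T\,dx\Big)\,I_1\cdots I_{n-1}\int ab
\;+\;O(nK^n\omega^{-A}).$$
In the product of the bounds of Claim~C the ratios $\rho_{j+1}/\rho_j$
telescope, and $\rho_n\geq\omega^{-2}$. With Claim~D, the main term has modulus
at least $c\,\kappa^n\Lambda^{-dmn}\omega^{-2d-1}$. Since
$\omega=e^{\sigma n}$, we can choose the constant $A$ so that the error is
negligible in comparison. Claim~B now yields
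$$\kappa^n\Lambda^{-dmn}\leq CK^nR^{-mn}\omega^{4r+2d+1}=C(eK)^nR^{-mn}$$
for all large $n$. This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We verify the hypothesis of Proposition~\ref{main}. A \emph{path} is a finite
sequence $x_0,\dots,x_t$ together with indices $i_0,\dots,i_{t-1}$ such that
$x_j\in\overline\Omega_{i_j}$ and $x_{j+1}=T_{i_j}(x_j)$. The first step is a
transversality argument of the kind used by Cowieson \cite{Co}.

\claim{I}{For generic $T\in\mathcal E$, every path meets $\Gamma$ at most $d$
times.}

Apply the multijet transversality theorem \cite[Theorem II.4.13]{GG} to
$(T_1,\dots,T_k)\colon M\to M^k$, once for each choice of indices and of
hypersurfaces covering $\Gamma$. A closed path through $t$ distinct points
which meets $\Gamma$ imposes $td+1$ conditions on $td$ unknowns. A path through
$t+1$ distinct points which meets $\Gamma$ more than $d$ times imposes at least
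$td+d+1$ conditions on $td+d$ unknowns. Generically neither exists. If a path
repeats a point, then the first repetition closes a cycle which avoids
$\Gamma$, and the path stays on this cycle afterwards. The claim follows.

\claim{II}{Let $T$ be as in Claim~I. There is a compact set $X$, disjoint from
$\Gamma$, such that every ball contains a point whose orbit avoids $\Gamma$,
eventually stays in $X$, and is sparse.}

Let $\Gamma_m$ be the closed set of points whose orbit meets $\Gamma$ before
time $m$. Near a point $x$, it is contained in the preimages of the given
hypersurfaces along those paths from $x$ of length less than $m$ which end on
$\Gamma$. Paths branch only on $\Gamma$, so by Claim~I there are at most $dk^d$
of these. Thus $\Gamma_m$ is locally contained in a number of smooth
hypersurfaces which is bounded independently of $m$. By compactness and a
volume estimate there are $\epsilon>0$, independent of $m$, and $s_m>0$ with
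the following property. Every ball of radius $s\leq s_m$ contains two disjoint
closed balls of radius $\epsilon s$ which miss $\Gamma_m$.

Let $\lambda>1$ be the least expansion of $T$. Fix $m$ with
$\epsilon\lambda^m\geq4$, and let $s_0\leq s_m$ be small. For $s\leq s_0$, the
image under $T^m$ of each of the two smaller balls contains a ball of radius
$3s$, on which there is a contracting inverse branch. Cover $M$ by finitely
many closed balls $B_1,\dots,B_J$ of radius $s_0$. By iterating, we see that
every ball has a subset which is mapped onto some $B_i$ without meeting
$\Gamma$. Moreover each $B_i$ contains two disjoint compact sets which miss
$\Gamma_m$, and each of them is the image of some $B_j$ under a contracting
inverse branch of $T^m$.

This defines a finite directed graph with two edges leaving each vertex. Let
$X_i'$ be the set of points coded by the infinite walks which start at vertices
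accessible from $i$, and put $X_i=\bigcup_{0\leq t<m}T^t(X_i')$. The set $X_i$
is compact, forward invariant and disjoint from $\Gamma$. Each of its points is
an iterate of a point of $B_i$ whose orbit avoids $\Gamma$. Distinct walks from
one vertex give orbits which separate by a definite amount, so $T$ has positive
topological entropy on $X_i$. By the variational principle and
Lemma~\ref{sparse}, $X_i$ contains a sparse orbit. Take $X=\bigcup_iX_i$.

\claim{III}{A dense set of maps in $\mathcal E$ are $\delta$-slow away from
$\Gamma$ for every $\delta>0$.}

After a small perturbation we may assume that $T_1\neq T_2$ at some regular
point and that Claim~I holds. Take a neighbourhood $V$ of this point which is
disjoint from $X$ and on which $T_1\neq T_2$. We may assume that it has
coordinates $(z',z_d)$, centred at the point, in which $\Omega_1=\{z_d>0\}$ and
$\Omega_2=\{z_d<0\}$. Let $\gamma(z')\geq0$ be a bump function of small support
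with $\gamma(0)=1$. For small $t\geq0$ there are diffeomorphisms $\Psi_t$,
supported in $V$ and tending to the identity as $t\to0$, which take $\{z_d=0\}$
to the graph $\{z_d=t\gamma(z')\}$.

By Claim~II, choose a point of $\Omega_1$ very near the origin whose orbit
avoids $\Gamma$, eventually stays in $X$, and is sparse. Only finitely many
points of this orbit lie in $V$. Let $t>0$ be the least parameter for which
$\Psi_t(\Gamma)$ meets the orbit; it is as small as we like. Let $x_0$ be the
last point of the orbit on $\Psi_t(\Gamma)$, and put $x_j=T^j(x_0)$. For
$j\geq1$ the points $x_j$ lie outside the closed region between $\Gamma$ and
$\Psi_t(\Gamma)$. So they also form an orbit of the map which equals $T_i$ on
$\Psi_t(\Omega_i)$, and they stay at a positive distance from $\Psi_t(\Gamma)$.

Now consider the tuple $(\Psi_t^{-1}\circ T_i\circ\Psi_t)_i$, which is close to
$T$ in $\mathcal E$. The point $\Psi_t^{-1}(x_0)$ is regular, and the first two
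branches differ there. Its image under the first branch has the sparse orbit
$\Psi_t^{-1}(x_j)$, $j\geq1$, which stays at a positive distance from $\Gamma$.
Transporting a covector conormal to $\Gamma$ along this orbit gives segments
satisfying (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map is discontinuous along $\{c\}\times\mathbb T$, and the images of this
circle are the infinitely many distinct circles $\{2^nc\}\times\mathbb T$. The
boundary of a Markov partition would contain all of them.

Write $f(x,y)=\sum_kf_k(x)e^{2\pi iky}$. If $L_2$ is the transfer operator of
the doubling map, then summing over preimages gives
$$(Lf)_k=L_2\big(e^{-2\pi ik\tau}f_{2k}\big).$$
For an integer $r\geq1$ let $B_r$ be the space with norm
$$\|f_0\|_{C^r}+\sum_{k\neq0}|k|^r\|f_k\|_{BV}.$$
It contains $C^\infty$ and embeds continuously in $L^\infty$ and in $BV$. The
operator $L$ preserves the splitting into the mode $k=0$ and the other modes.
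On the first summand it is $L_2$ acting on $C^r$, with essential spectral
radius at most $2^{-r}$. The operators $h\mapsto L_2(e^{-2\pi ik\tau}h)$ are
bounded on $BV$ by a constant $C$ independent of $k$. So on the second summand
$L$ has norm at most $C2^{-r}$. Now take $r$ large.
\end{proof}

In the next two proofs we use a standard fact. Suppose that the forward orbit
$(x_j)$ of a diffeomorphism converges to a periodic orbit which has a Lyapunov
exponent $\chi$. Then there are covectors $\xi_j=DT(x_j)^*\xi_{j+1}$ with
\begin{equation}\label{perron}
\tfrac1j\log|\xi_j|\longrightarrow-\chi .
\end{equation}
Indeed, the splitting over the periodic orbit according to the moduli of the
eigenvalues extends, by invariant cones, to a dominated splitting along
$(x_j)$. One takes $\xi_j$ in the dual of the corresponding subbundle. Note
also that condition (a) is symmetric under time reversal, so we may look for
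segments of $T^{-1}$ in place of $T$.

\begin{proof}[Proof of Theorem \ref{C}]
Maps with a non-hyperbolic periodic orbit $Z$ are dense in $\mathcal N$. A
small local perturbation can prescribe any nearby $3$-jet of the return map at
a point of $Z$. So we may assume that the only eigenvalues on the unit circle
are a simple eigenvalue $1$, a simple eigenvalue $-1$, or a simple conjugate
pair which are not roots of unity. We may also assume that the corresponding
fold, flip or Neimark--Sacker point is non-degenerate.

By the normal forms for these points (see \cite[Chapters 4 and 5]{Ku}), there
are coordinates on a centre manifold in which the return map changes the
distance $s$ to the periodic point by
$$s\longmapsto s+b_0s^q+o(s^q),\qquad b_0\neq0 .$$
Here $q=2$ for the fold, where we restrict to one half-line, and $q=3$ in the
other two cases. Replacing $T$ by $T^{-1}$ if necessary, assume that $b_0<0$.
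An orbit starting on the centre manifold near $Z$ then converges to $Z$. Its
successive distances $s_j$ decrease, with
$$s_j\asymp j^{-1/(q-1)},\qquad s_j-s_{j+1}\asymp j^{-q/(q-1)} .$$
So its first $N$ points are at distance at least $cN^{-2}$ from each other and
from $Z$. By \eqref{perron} with $\chi=0$, the map is $\delta$-slow away from
$Z$ for every $\delta>0$. Proposition~\ref{main} applies with
$\mathcal X=\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The maps which satisfy II form an open set. Let $\mathcal X$ be the complement
of its closure. The union of these two open sets is dense, so it suffices to
apply Proposition~\ref{main} to $\mathcal X$. Fix $\delta>0$. By the definition
of $\mathcal X$, a dense set of its elements have a periodic orbit, or an
ergodic measure of positive entropy, with an exponent $\chi$ such that
$|\chi|<\delta/4$.

In the case of a measure, a typical orbit is sparse by Lemma~\ref{sparse}. By
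the Oseledets theorem it carries covectors satisfying \eqref{perron}. So the
map is $\delta$-slow.

In the case of a periodic orbit, perturb the map so that the orbit is
hyperbolic and still has such an exponent. Let $\chi$ be an exponent of least
modulus. Replacing $T$ by $T^{-1}$ if necessary, assume that $\chi<0$. Take a
point of the local stable manifold which is not in the strong stable manifold
associated with the exponents less than $\chi$. The distance $s_j$ from its
$j$th iterate $x_j$ to the periodic orbit satisfies $\frac1j\log s_j\to\chi$.
In adapted coordinates on the stable manifold, the return map contracts the
distance to the periodic point by a fixed factor. Hence $d(x_i,x_j)\geq cs_i$
for $i<j$, and $x_1,\dots,x_N$ are $e^{-\delta N}$-separated for large $N$.
Together with \eqref{perron}, this shows that the map is $\delta$-slow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
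We use the theorem of Aoki \cite{Ao} and Hayashi \cite{Ha}: if all periodic
orbits of all $C^1$ diffeomorphisms in a $C^1$ neighbourhood of $T$ are
hyperbolic, then $T$ satisfies Axiom~A and has no cycles. Suppose that $T$ does
not have this last property. Then arbitrarily $C^1$-close to $T$ there is a
diffeomorphism with a non-hyperbolic periodic orbit. We can approximate it by a
$C^\infty$ diffeomorphism with the same $1$-jet along that orbit, and this map
belongs to $\mathcal N$. By Theorem~\ref{C} it is a limit of obstructed maps.
These do not have a full resonance spectrum, contrary to the hypothesis.

If $T$ is transitive or preserves a volume, then its nonwandering set is $M$,
so Axiom~A means that $T$ is Anosov. Conversely, the Anosov property is
$C^1$-open. By Gou\"ezel and Liverani \cite[Theorem 2.3 and Proposition
4.1]{GL}, every $C^\infty$ Anosov diffeomorphism has admissible spaces with
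arbitrarily small essential spectral radius.
\end{proof}

\end{document}
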